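\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\calN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}

\title{\bf One-step tensor RG near the\\ high-temperature fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider exact renormalization group (RG) maps for tensor networks on the
square lattice. Kennedy and Rychkov constructed a map which takes a tensor at
Hilbert-Schmidt distance $\eps$ from the high-temperature fixed point to a tensor
at distance $O(\eps^{3/2})$. We give a short proof of their theorem. An explicit
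identity rewrites each $2\times2$ block in terms of four new tensors, and these
are regrouped into shifted blocks. Rewriting and regrouping is a known strategy,
due in the rigorous setting to Kennedy and to Ebel. Our contribution is the
identity, which comes from expanding the block about a well-chosen product vector
and applies to every small perturbation. The proof needs no gauge transformation,
preparatory RG step or disentangler. It reaches the exponent $3/2$ with lattice
scale factor $2$ instead of $4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the stability of the high-temperature fixed point of
2D tensor RG. This was the first rigorous result on that method \cite{KR}, and
our aim is to prove it by a calculation which can be written out in a few
formulas.

Let $A_{ijkl}$ be a real tensor whose indices run over $\mathbb Z_{\ge0}$ and
refer to its right, top, left and bottom legs. Put a copy of $A$ at each site of a
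periodic $L_x\times L_y$ lattice and sum over the indices on all bonds. The result
is the partition function $Z(A,L_x,L_y)$. We call $A$ \emph{normalized} if
$A_{0000}=1$. A tensor RG transformation with scale factor $s$, followed by
normalization, produces a normalized tensor $A'$ and a scalar $\calN$, both
independent of the lattice size, such that
\begin{equation}\label{RG}
Z(A,L_x,L_y)=\calN^{L_xL_y/s^2}\,Z(A',L_x/s,L_y/s)
\end{equation}
whenever $s$ divides $L_x$ and $L_y$ (see \cite[Sec.~2.4.1]{KR2}). Infinite
temperature is described by the normalized tensor $A_*$ whose other components all
vanish. For $A=A_*+\delta A$, Kennedy and Rychkov \cite[Theorem~2.1]{KR}
constructed a transformation with $\|\delta A'\|\le C\|\delta A\|^{3/2}$.

The obvious transformation contracts $2\times2$ blocks. It does not reduce
$\|\delta A\|$ in general, because a perturbation living on the two outward legs
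at a corner of the block survives to first order. The map of \cite{KR} therefore
has three stages: a gauge transformation, a blocking step which gives the
perturbation a special form, and a second blocking step with a disentangler.

We use instead the rearrangement strategy of Kennedy and Ebel
\cite{Kennedy,Ebel}. Each block is written as a contraction of four new tensors,
and the network is then cut into blocks in the complementary way. In \cite{Ebel}
this still comes after the first two stages of \cite{KR}. We will see that in 2D
both can be omitted. Rather than expanding the block in powers of $\delta A$, we
expand it about a product vector chosen so that all terms involving just one
corner vanish exactly. The new tensors can be read off from the remaining terms.

Section~\ref{sec:stab} contains the whole proof and ends with the main result,
Theorem~\ref{main}. The only analytic tool is the Cauchy-Schwarz inequality.
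Section~\ref{sec:concl} concludes. Appendix~\ref{sec:prior} reviews the earlier
proofs and says which ideas we take from them.

\section{Convergence to the fixed point}\label{sec:stab}

Our map consists of a rearrangement, which leaves the lattice unchanged, and a
regrouping, which halves it in each direction. There is one proposition for each.

A leg may be indexed by any countable set. Whenever the four index sets contain an
element called $0$, we write $A_*$ for the tensor with $(A_*)_{0000}=1$ and all
other components zero. The norm $\|\cdot\|$ is the Hilbert-Schmidt norm, that is,
the $\ell^2$ norm of the table of components, and all our tensors have finite
norm. If $Y$ is a contraction of $Y_1,\dots,Y_n$ in which no tensor is contracted
with itself, then
\begin{equation}\label{CS}
\|Y\|\le\|Y_1\|\cdots\|Y_n\|.
\end{equation}
This includes tensor products, and follows from Cauchy-Schwarz on adding one
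tensor at a time. Applied to absolute values, it shows that the sums converge
absolutely and can be done in any order. By multilinearity it also shows that
changing $O(1)$ factors by $O(\eps)$ changes their contraction by $O(\eps)$. Here
and below $O(\cdot)$ is a bound on the norm, with a universal constant.

In sections \ref{sec:rearr} and \ref{sec:regroup}, $A=A_*+\delta A$ is normalized
and $0<\eps=\|\delta A\|\le\eps_0$, where $\eps_0<1$ is a small universal
constant. We assume nothing else about $A$.

Cut the lattice into $2\times2$ blocks and number the corners of each block by
$p=1,2,3,4$ (mod $4$), as in Fig.~\ref{fig}. Each tensor has two \emph{inner}
legs, which stay in the block, and two \emph{outer} legs, which leave it. Let
$H_p=\ell^2(\mathbb Z_{\ge0}^2)$ be the space of the outer legs at corner $p$, and
let $\Omega\in H_p$ be the basis vector with both indices $0$.

\begin{figure}[ht]
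\centering
\begin{tikzpicture}[scale=1.15]
\foreach \x in {0,2} \foreach \y in {0,2}
  \fill[gray!20,rounded corners] (\x-0.35,\y-0.35) rectangle (\x+1.35,\y+1.35);
\foreach \t in {0,1,2,3} {\draw (-0.6,\t)--(3.6,\t); \draw (\t,-0.6)--(\t,3.6);}
\foreach \x in {0,2} \foreach \y in {0,2} {
  \node[circle,draw,fill=white,inner sep=1.5pt] at (\x,\y) {\small 1};
  \node[circle,draw,fill=white,inner sep=1.5pt] at (\x+1,\y) {\small 2};
  \node[circle,draw,fill=white,inner sep=1.5pt] at (\x+1,\y+1) {\small 3};
  \node[circle,draw,fill=white,inner sep=1.5pt] at (\x,\y+1) {\small 4};}
\draw[thick,dashed,rounded corners] (0.55,0.55) rectangle (2.45,2.45);
\end{tikzpicture}
\caption{\label{fig}The shaded blocks are rearranged. The dashed block and its
translates become the new tensors. ``Inner'' and ``outer'' always refer to the
shaded blocks.}
\end{figure}

We regard the tensor at corner $p$ as a matrix $A^p$ with entries
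$A^p_{ij}\in H_p$, where $i$ is the inner index facing corner $p-1$ and $j$ the
one facing $p+1$. For instance $(A^1_{ij})_{kl}=A_{jikl}$. In this notation
$A_*=E\,\Omega$, where $E_{ij}=\delta_{i0}\delta_{j0}$, and the contracted block
is
\begin{equation}\label{T}
T=\tr(A^1A^2A^3A^4)=\sum_{i,j,k,l}A^1_{ij}A^2_{jk}A^3_{kl}A^4_{li}
\ \in\ H_1\otimes H_2\otimes H_3\otimes H_4 .
\end{equation}
A product of vectors from different $H_p$ always means their tensor product, each
in its own slot. A bar means that both outer indices are set to $0$. Thus
$\bar\Omega=1$, and $\bar A^p$ is a matrix of numbers.

\subsection{Rearrangement}\label{sec:rearr}

\begin{proposition}\label{prop:rearr}
There are a scalar $z=1+O(\eps^2)$ and tensors $B^p=A_*+b^p$, with the same outer
legs as $A^p$ and a new countably infinite index set $I_p\ni0$ on each inner bond
$(p,p+1)$, such that
\begin{equation}\label{identity}
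\tr(A^1A^2A^3A^4)=z\,\tr(B^1B^2B^3B^4)
\end{equation}
and
\begin{equation}\label{bounds}
b^p=O(\eps^{3/4}),\qquad \bar b^p=O(\eps^{3/2}).
\end{equation}
\end{proposition}

\begin{proof}
Let $z$ be the component of $T$ with all indices $0$. Its terms linear in
$\delta A$ equal $\delta A_{0000}=0$, so $z=1+O(\eps^2)$. Replace $A$ by
$z^{-1/4}A$, keeping the value of $\eps$. Writing $m^p=\bar A^p$, we now have
\[
A^p=E\,\Omega+O(\eps),\qquad m^p=E+O(\eps),\qquad \tr(m^1m^2m^3m^4)=1,
\]
and we must find $B^p$ with $T=\tr(B^1B^2B^3B^4)$.

\medskip\noindent\emph{Step 1: expand about a product vector.} Define
\begin{equation}\label{omega}
\omega_p=\tr(A^pm^{p+1}m^{p+2}m^{p+3})\in H_p,\qquad X^p=A^p-m^p\omega_p .
\end{equation}
Then $\omega_p=\Omega+O(\eps)$ and $\bar\omega_p=1$. Hence
\begin{equation}\label{X}
X^p=O(\eps),\qquad \bar X^p=0,\qquad
\tr(X^pm^{p+1}m^{p+2}m^{p+3})=\omega_p-\omega_p=0 .
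\end{equation}
Substituting $A^p=m^p\omega_p+X^p$ in \eqref{T} gives one term for each set $S$ of
corners. This term is $K_S\prod_{p\notin S}\omega_p$, where $K_S$ is the trace
with $X^p$ at the corners in $S$ and $m^p$ at the others. We have $K_\emptyset=1$,
and $K_S=0$ for $|S|=1$ by \eqref{X}. So
\begin{equation}\label{expansion}
T=\omega_1\omega_2\omega_3\omega_4+\sum_{|S|\ge2}K_S\prod_{p\notin S}\omega_p .
\end{equation}

\medskip\noindent\emph{Step 2: write each term as a chain.}
A \emph{chain} is a contraction along a nonempty connected set of inner bonds. It
has one factor at each corner touched by these bonds. That factor carries the
outer legs of the corner, and one leg for each adjacent bond of the chain.
Enclosing each factor in square brackets, we have
\begin{align}
K_{12}&=\sum\,[X^1_{ij}]\,[(X^2m^3m^4)_{ji}],\label{c2}\\
K_{123}&=\sum\,[X^1_{ij}]\,[X^2_{jk}m^4_{li}]\,[X^3_{kl}],\label{c3}\\
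K_{13}\,\omega_2&=\sum\,[\eps^{-1/4}X^1_{ij}]\,[\eps^{1/2}D_{ijkl}\,\omega_2]\,
 [\eps^{-1/4}X^3_{kl}],\label{cd}\\
K_{1234}&=\sum\,[X^1_{ij}]\,[X^2_{jk}]\,[X^3_{kl}]\,[X^4_{li}],\label{c4}
\end{align}
where
\begin{equation}\label{D}
D_{ijkl}=m^2_{jk}m^4_{li}-(m^2m^3m^4)_{ji}E_{kl}.
\end{equation}
In \eqref{c2}--\eqref{cd} the bond $(1,2)$ carries the pair $(i,j)$. In \eqref{c3}
and \eqref{cd} the bond $(2,3)$ carries the pair $(k,l)$. These three chains use
no other bonds, while \eqref{c4} uses all four.

The four equations just restate the definition of $K_S$, except for the second
term of $D$. That term contributes nothing to \eqref{cd}, since summing it against
$X^1_{ij}$ gives zero by \eqref{X}. Its purpose is to make $D$ small: the two
terms of \eqref{D} cancel when every $m^p$ is replaced by $E$, so
\begin{equation}\label{Dsmall}
D=O(\eps).
\end{equation}

Take the four cyclic shifts of \eqref{c2}, the four of \eqref{c3}, the chain
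\eqref{cd} and its shift $K_{24}\,\omega_3$, and the chain \eqref{c4}. These
account for the eleven sets $S$ in \eqref{expansion}. Add two more chains, with
values
\begin{equation}\label{counter}
-K_{12}K_{34}\qquad\text{and}\qquad -K_{23}K_{41}.
\end{equation}
To form either one, take two opposite chains of type \eqref{c2}, change the sign
of one factor, and give each of the two remaining bonds an index taking a single
value. The chains \eqref{counter} thus use all four bonds.

\medskip\noindent\emph{Step 3: add up the chains.}
Let $I_p$ be the disjoint union of $\{0\}$ and the index sets which the thirteen
chains have on the bond $(p,p+1)$. Every nonzero index then belongs to exactly one
chain. If the chain $c$ touches corner $p$, let $F^p_c$ be its factor there, with
index $0$ on any inner leg that $c$ does not use, and extended by zero to
$I_{p-1}\times I_p$. Define
\begin{equation}\label{B}
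B^p=E\,\omega_p+\sum_{c\text{ touching }p}F^p_c .
\end{equation}

Expand $\tr(B^1B^2B^3B^4)$ by choosing one summand of \eqref{B} at each corner.
Suppose $F^p_c$ is chosen and $c$ uses the bond from $p$ to $q$. The index on that
bond belongs to $c$, so the term vanishes unless $F^q_c$ is chosen at $q$. As $c$
is connected, it must be chosen at all of its corners. The surviving terms
therefore correspond to families of chains with no corner in common. Bonds not
used by the family carry the index $0$, so such a term is the product of the
values of its chains and of the $\omega_p$ at the untouched corners.

The empty family and the first eleven chains, taken one at a time, give
\eqref{expansion}. Every chain touches at least two corners, so the only families
with more than one member are the two opposite pairs of type \eqref{c2}. They give
$K_{12}K_{34}+K_{23}K_{41}$, which the chains \eqref{counter} cancel. This proves
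\eqref{identity}.

Finally, $b^p=E(\omega_p-\Omega)+\sum_cF^p_c$. The middle factor of \eqref{cd} and
its shift are $O(\eps^{3/2})$ by \eqref{Dsmall}. Every other summand is
$O(\eps^{3/4})$. Its outer legs are those of $\omega_p-\Omega$ or of $X^p$, so its
bar is zero. This proves \eqref{bounds}.
\end{proof}

\subsection{Regrouping}\label{sec:regroup}

Apply \eqref{identity} in every shaded block of Fig.~\ref{fig}, and let $U$ be the
contraction of the four $B$ tensors in the dashed block. In $U$ all outer legs are
contracted and all inner legs are free. The left and right pairs of free legs are
both indexed by $I_1\times I_3$, and the top and bottom pairs by $I_2\times I_4$.
Fix a bijection from each of these two sets to $\mathbb Z_{\ge0}$ which sends
$(0,0)$ to $0$. This makes $U$ a four-leg tensor of the same kind as $A$, and
changes no norm or partition function.

\begin{proposition}\label{prop:regroup}
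If $B^p=A_*+b^p$ satisfy \eqref{bounds}, then $U=A_*+O(\eps^{3/2})$.
\end{proposition}

\begin{proof}
Expand $U$ in the $b^p$. The term with no $b^p$ is $A_*$. In a term with exactly
one $b^p$, each outer leg of $b^p$ is contracted with a copy of $A_*$, which sets
its index to $0$. So this term has norm $\|\bar b^p\|=O(\eps^{3/2})$. The
remaining terms have at least two factors of size $O(\eps^{3/4})$, and are
$O(\eps^{3/2})$ by \eqref{CS}.
\end{proof}

\begin{remark}
This explains the weights in \eqref{cd}. That chain has three powers of $\eps$ to
distribute. Its middle factor can enter $U$ linearly, while its end factors enter
only together with another small factor. The split $3=\frac34+\frac32+\frac34$
balances the two effects.
\end{remark}

\subsection{Main result}

The two propositions together give the theorem of Kennedy and Rychkov, with scale
factor $2$.

\begin{theorem}\label{main}
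There is a universal constant $C$ with the following property. For every
normalized tensor $A=A_*+\delta A$ of finite norm, a tensor RG transformation with
scale factor $2$, followed by normalization, yields a normalized tensor
$A'=A_*+\delta A'$ satisfying
\begin{equation}\label{result}
\|\delta A'\|\le C\|\delta A\|^{3/2}.
\end{equation}
\end{theorem}

\begin{proof}
If $\delta A=0$, take $A'=A_*$ and $\calN=1$. Let $0<\eps=\|\delta A\|\le\eps_0$.
The dashed blocks tile the lattice, so \eqref{identity} gives\footnote{If $L_x$ or
$L_y$ is $2$, then $U$ is contracted with itself. The sum still converges
absolutely, because no tensor in the network of $B$'s is contracted with itself.}
\[
Z(A,L_x,L_y)=z^{L_xL_y/4}\,Z(U,L_x/2,L_y/2)
\]
for all even $L_x,L_y$. By Proposition~\ref{prop:regroup},
$U_{0000}=1+O(\eps^{3/2})$, which is at least $1/2$ if $\eps_0$ is small. So
$A'=U/U_{0000}$ and $\calN=z\,U_{0000}$ satisfy \eqref{RG} and \eqref{result}. The
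case $\eps>\eps_0$ is settled in Remark~\ref{rem:large}.
\end{proof}

If $\eps_n$ is the distance from $A_*$ after $n$ steps, \eqref{result} gives
$C^2\eps_n\le(C^2\|\delta A\|)^{(3/2)^n}$ for $n\ge1$. Convergence to $A_*$ is
therefore super-exponential as soon as $\|\delta A\|<C^{-2}$.

\begin{remark}\label{rem:large}
Smallness of $\delta A$ is a standing assumption in \cite{KR}, although it is not
repeated in the theorem there. For $\eps>\eps_0$ the statement holds for a trivial
reason. Let $G_{ijkl}=n_{ik}E_{jl}$, with indices in $\{0,1\}$ and
$n=\bigl(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\bigr)$. This tensor is
normalized, and all its partition functions vanish because $n$ is nilpotent. View
the block \eqref{T} as a four-leg tensor, and set $\calN=\|A\|^4$ and
$A'=G\oplus\calN^{-1}T$, with a direct sum on every leg. Partition functions on a
connected lattice add under direct sums, so \eqref{RG} holds. Also
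$\|\delta A'\|\le\sqrt{3+1}\le2\eps_0^{-3/2}\eps^{3/2}$.
\end{remark}

\begin{remark}
For small $\eps$ we have $\calN=1+O(\eps^2)$, as in \cite{KR}. Indeed
$B^p_{00}=\omega_p$, so $U_{0000}$ is a contraction of the four $\omega_p$. Its
terms linear in $\omega_p-\Omega$ vanish because $\bar\omega_p=1$.
\end{remark}

\begin{remark}
The analytic version of the theorem, given in \cite{KR2}, follows too. Fix the
number $\eps\le\eps_0$ in \eqref{cd}, and allow any complex $\delta A$ with
$\delta A_{0000}=0$ and $\eta=\|\delta A\|<\eps$. The map is analytic, being built
from contractions, $z^{-1/4}$ and $1/U_{0000}$. Now $X^p$, $D$ and
$\omega_p-\Omega$ are $O(\eta)$, so $b^p=O(\eps^{-1/4}\eta)$ and
$\bar b^p=O(\eps^{1/2}\eta)$. The proof of Proposition~\ref{prop:regroup} gives
$\delta A'=O(\eps^{1/2}\eta+\eps^{-1/2}\eta^2)=O(\eps^{1/2}\|\delta A\|)$.
\end{remark}

\section{Conclusions}\label{sec:concl}

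We have derived the stability of the high-temperature fixed point from one finite
identity for a $2\times2$ block. The choice \eqref{omega} is what makes the
argument short. It removes the one-corner terms, it leaves only two unwanted
products to cancel, and it supplies the extra power of $\eps$ in \eqref{Dsmall}.
Two steps of our map have the same scale factor $4$ as the map of \cite{KR}, and
give the exponent $9/4$.

We have not estimated $C$, so the explicit basin of attraction found in \cite{EKR}
does not follow from our argument. Since the $B^p$ are given by finite formulas,
it may be worthwhile to apply the computer-assisted bounds of \cite{EKR} to them.
Another question is whether the analogue of \eqref{omega} on a cube shortens the
3D proof of \cite{Ebel}.

\appendix

\section{Prior literature}\label{sec:prior}

\subsection{Numerical algorithms}

Tensor RG goes back to Levin and Nave \cite{LN}. Plain coarse-graining fails to
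remove correlations running around a single plaquette, known as corner double
lines \cite{GW}. One remedy is to insert disentanglers, as in the algorithm of
Evenbly and Vidal \cite{EV}. Another is to replace the loop of tensors around a
plaquette by an approximately equal and simpler loop \cite{GW,Loop}. The rigorous
constructions divide in the same way, and ours is of the second kind.

\subsection{Proofs with disentanglers}

In \cite{KR}, a gauge transformation first suppresses the components of $\delta A$
with one nonzero index. A blocking step then brings the leading part of $\delta A$
to ``corner'' form. In the last stage a block is expanded into $3^4$ diagrams, and
the harmful second-order ones are cancelled by a disentangler defined as an
operator exponential. All remaining diagrams, and the exponential series itself,
are then cut in half. This construction was made analytic and extended to low
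temperatures in \cite{KR2}.

The 2x1 map of Ebel, Kennedy and Rychkov \cite{EKR} is simpler. It still uses a
gauge transformation and a disentangler. It splits the perturbation into $63$
sectors and contracts in a weighted norm, and it yields quantitative results with
computer assistance.

We take two devices from \cite{KR}: giving each term its own subspace on a new
bond, and moving fractional powers of $\eps$ between the factors of a term.

\subsection{Proofs by rearrangement}

The closest earlier work is Ebel's proof of high-temperature stability in 3D
\cite{Ebel}, with scale factor $4$ and exponent $16/15$. He attributes the
rearrangement method to unpublished notes of Kennedy on the 2D case
\cite{Kennedy}, and summarizes them in an appendix. We have not consulted those
notes or that summary. The comparison below is with the main text of \cite{Ebel}.
\begin{itemize}
\item The plan of solving \eqref{identity} and then regrouping is theirs. So is
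the criterion used in Proposition~\ref{prop:regroup}: Lemma~4.2 of \cite{Ebel}
provides $b^p=O(\eps^\alpha)$ and $\bar b^p=O(\eps^\beta)$ with $\alpha>1/2$ and
$\beta>1$. The inner index sets there are also enlarged by disjoint unions.
\item That lemma assumes the corner form, so a gauge transformation and a blocking
step must come first. Proposition~\ref{prop:rearr} holds for every small
perturbation.
\item What we add is the expansion \eqref{omega}--\eqref{expansion} and the
closed-form solution \eqref{c2}--\eqref{B} to which it leads.
\end{itemize}

Removing one-point terms by centring, and subtracting the pair products
\eqref{counter}, are familiar from the theory of cumulants. Loop expansions about
a belief propagation fixed point \cite{CC} remove dangling terms in a similar
spirit. Here no fixed point equation has to be solved, since \eqref{omega} is
explicit.

\begin{thebibliography}{99}
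\small

\bibitem{KR} T.~Kennedy and S.~Rychkov, ``Tensor RG approach to high-temperature
fixed point,'' \emph{J. Stat. Phys.} \textbf{187} (2022) 33, arXiv:2107.11464.

\bibitem{KR2} T.~Kennedy and S.~Rychkov, ``Tensor renormalization group at low
temperatures: discontinuity fixed point,'' \emph{Ann. Henri Poincar\'e}
\textbf{25} (2024) 773--841, arXiv:2210.06669.

\bibitem{Kennedy} T.~Kennedy, unpublished notes on rearrangement for 2D tensor
networks, as cited in \cite{Ebel}.

\bibitem{Ebel} N.~Ebel, ``3D tensor renormalisation group at high temperatures,''
arXiv:2401.04229.

\bibitem{EKR} N.~Ebel, T.~Kennedy and S.~Rychkov, ``Tensor renormalization group
meets computer assistance,'' arXiv:2506.03247.

\bibitem{LN} M.~Levin and C.~P.~Nave, ``Tensor renormalization group approach to
two-dimensional classical lattice models,'' \emph{Phys. Rev. Lett.} \textbf{99}
(2007) 120601.

\bibitem{GW} Z.-C.~Gu and X.-G.~Wen, ``Tensor-entanglement-filtering
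renormalization approach and symmetry-protected topological order,''
\emph{Phys. Rev. B} \textbf{80} (2009) 155131.

\bibitem{EV} G.~Evenbly and G.~Vidal, ``Tensor network renormalization,''
\emph{Phys. Rev. Lett.} \textbf{115} (2015) 180405, arXiv:1412.0732.

\bibitem{Loop} S.~Yang, Z.-C.~Gu and X.-G.~Wen, ``Loop optimization for tensor
network renormalization,'' \emph{Phys. Rev. Lett.} \textbf{118} (2017) 110504,
arXiv:1512.04938.

\bibitem{CC} M.~Chertkov and V.~Y.~Chernyak, ``Loop series for discrete
statistical models on graphs,'' \emph{J. Stat. Mech.} (2006) P06009.

\end{thebibliography}

\end{document}
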